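\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title[Large orbits on conjugacy classes: a short proof]{A short proof that $p$-groups have large orbits on conjugacy classes}
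\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~M.~Keller recently proved that a $p$-group $P$ of automorphisms of a finite $p'$-group $H$ has an orbit of length at least $|P|^{1/2}$ on the conjugacy classes of $H$. His proof occupies two papers and uses computer calculations. We give a short proof which treats all primes, and solvable and nonsolvable groups, together. Instead of a vector whose stabilizer has a small Sylow $p$-subgroup, we look for a vector whose stabilizer allows the induction to continue. This reduces the linear part of the problem to groups with a fixed point free Fitting subgroup. No numerical estimates or computer calculations are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let a $p$-group $P$ act faithfully on a finite $p'$-group $H$. By results of D.~S.~Passman \cite{Pa} and I.~M.~Isaacs \cite{Is99}, $P$ has a large orbit on the elements of $H$. The orbits on the set $\cl(H)$ of conjugacy classes, or equivalently on $\Irr(H)$, are harder to control. For solvable $H$, A.~Moret\'o \cite{Mo} found an orbit of length roughly $|P|^{1/19}$, and Keller and Yang \cite{KY} suggested that the right exponent is close to $1/2$. Keller has now proved this, first for solvable $H$ \cite{K1} and then in general \cite{K2}. Our aim is a simpler proof of his theorem.

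\begin{thmA}[Keller]
If a $p$-group $P$ acts faithfully on a finite group $H$ of order prime to $p$, then the stabilizer in $P$ of some conjugacy class of $H$ has order at most $|P|^{1/2}$.
\end{thmA}

The examples in \cite[Theorem B]{K1} show that the exponent cannot be lowered for any prime. The theorem has the following equivalent form.

\begin{corB}[Keller]
Under the same hypotheses, the stabilizer in $P$ of some $\chi\in\Irr(H)$ has order at most $|P|^{1/2}$.
\end{corB}

Keller's proof, the only one known to us, rests on the following statement: if $G$ is $p$-nilpotent with $O_p(G)>1$, then each faithful irreducible $G$-module over a prime field contains a vector $v$ whose stabilizer $G_v$ satisfies $|G_v|_p\le|G|_p^{1/2}$. For solvable $G$ he uses a classification of Holt and Yang. For nonsolvable $G$ he counts eigenvectors, using bounds for the degrees of representations of simple groups and results on generation by conjugates. Both parts involve computer calculations. We bypass this statement and prove the following instead.

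\begin{thmC}
Let $G$ be a finite $p$-nilpotent group with normal $p$-complement $K$, and let $V$ be an irreducible $G$-module over a field of prime order on which $O_p(G)$ acts faithfully. Then there are $v\in V$ and a subgroup $J$ with $K_v\le J\le G_v$ such that
\[ O_p(J)=1\qquad\text{and}\qquad |G:G_v|_p^2\ge|G:J|_p. \]
\end{thmC}

A Sylow $p$-subgroup of $J$ may be large, but it acts faithfully on $K_v$, so Theorem A applies to it by induction. Large stabilizers in $K$ thus become an advantage, and this is the source of the simplification. We pass to the fixed space of a suitable \emph{maximal} vector stabilizer in the generalized Fitting subgroup $F^*(K)$, and repeat this until $F^*(K)$ acts fixed point freely. Only cyclic and quaternion groups are then left to consider.

Theorem C deals with abelian minimal normal subgroups of $HP$. For a nonabelian one, say $E$, we first choose a class of $H/E$ by induction and then lift it. Only the $p$-group $C_P(H/E)$ matters for the lifting, so no information on primitive permutation groups is required.

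\begin{thmD}
Let a $p$-group $Z$ act on a finite $p'$-group $H$. Let $E$ be a $Z$-invariant normal subgroup of $H$ which is a direct product of nonabelian simple groups and on which $Z$ acts faithfully. If $x\in C_H(Z)$, then $Z$ has an orbit of length at least $|Z|^{1/2}$ on the $E$-conjugacy classes contained in $xE$.
\end{thmD}

We use no result of \cite{K1,K2}, but we borrow two ideas from them. One is to carry a second orbit through the induction whenever the bound is attained \cite[Theorem C(b)]{K1}; our Proposition \ref{product} is modelled on \cite[Section 5]{K1}. The other is to handle field automorphisms by means of scalars of $p$-power order which need not lie in the group \cite[Section 7]{K2}. Induction on a vector stabilizer via Clifford theory, and the familiar use of a pair of points as in Lemma \ref{pair}, also occur in B.~Zhang's work on Gluck's conjecture \cite[Section 2]{Zh}. The counting argument in the proof of Theorem D is standard in the theory of exceptional permutation groups \cite{FGS}.

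Section 2 fixes notation, and Section 3 derives Theorem A from Theorems C and D. Section 4 treats actions on Cartesian products and serves for both of these theorems. Section 5 contains everything that concerns simple groups, including the proof of Theorem D. The argument with maximal stabilizers is in Section 6. The proofs are completed in Section 7, and Section 8 contains some remarks.

\section{Notation and auxiliary results}

All groups and modules are finite, apart from the algebraic groups in Lemma \ref{simple}. We write $u^G$ and $G_u$ for the orbit and the stabilizer of a point $u$, and $V^\#$ for the set of nonzero vectors of $V$. The Fitting subgroup and the layer of $K$ are $F(K)$ and $E(K)$, and $F^*(K)=F(K)E(K)$.

Let $G$ be $p$-nilpotent with normal $p$-complement $K$. Any $X\le G$ has the normal $p$-complement $X\cap K$, whose centralizer in $X$ is the direct product of $Z(X\cap K)$ and a $p$-group. Hence
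\begin{equation}\label{core}
O_p(X)\text{ is the set of $p$-elements of $X$ that centralize }X\cap K.
\end{equation}
For a point $u$ of a $G$-set we put
\[ n_G(u)=|G:G_u|_p=|G:G_uK|. \]
This is the number of $K$-orbits in $u^G$. Therefore
\begin{equation}\label{mono}
\text{if $K\le X\le G$, then $n_X(u)\le n_G(u)$, with equality only if $u^X=u^G$.}
\end{equation}

We use the standard facts on coprime action freely \cite[Section 8.2]{KS}. In particular, fixed points in a factor group lift to fixed points, and invariant Sylow subgroups exist.

\begin{lemma}\label{coprime}
An automorphism $g$ of $p$-power order of a $p'$-group $K$ is trivial in each of the following cases.
\begin{enumerate}[\rm (a)]
\item $g$ centralizes $L$ and $K/L$ for some $L\unlhd K$.
\item $g$ centralizes a subnormal subgroup $L$ with $C_K(L)\le L$, for instance $L=F^*(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $K=LC_K(g)=C_K(g)$. In (b) we may assume that $L<K$. The normal closure $N$ of $L$ is then proper and $g$-invariant, so $g$ centralizes $N$ by induction. Hence $[K,g]\le C_K(N)\le N$, and (a) applies.
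\end{proof}

We also need three known results.

\begin{lemma}\label{known}
\begin{enumerate}[\rm (a)]
\item If a $p$-group acts on a $p'$-group $H$, then its actions on $\cl(H)$ and $\Irr(H)$ are permutation isomorphic \cite[Theorem 13.24]{Is}.
\item If a linear group acts fixed point freely on the nonzero vectors, then its Sylow subgroups are cyclic or generalized quaternion \cite[Theorem 10.3.1]{Go}.
\item A group with a fixed point free automorphism is solvable \cite{Ro}.
\end{enumerate}
\end{lemma}

\section{The reduction of Theorem A}

\begin{lemma}\label{reduction}
Theorems C and D imply Theorem A and Corollary B.
\end{lemma}

\begin{proof}
We use induction on $|H|$, and may assume that $H>1$. By Lemma \ref{known}(a) it suffices to find a $P$-orbit of length at least $|P|^{1/2}$ on one of $\cl(H)$ and $\Irr(H)$, and the inductive hypothesis is available in both forms.

Let $E\le H$ be a minimal normal subgroup of the semidirect product $HP$, and put $Z=C_P(H/E)$ and $K=C_H(Z)$. Then $K$ is $P$-invariant and $H=EK$, so $Z$ acts faithfully on $E$. If $Z=1$, induction gives the required orbit in $\Irr(H/E)\subseteq\Irr(H)$. So let $Z>1$.

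\textbf{Case 1.} $E$ is abelian.

The subgroup $E\cap K$ is normal in $HP$ and proper in $E$, hence trivial. Put $G=KP$. Then $O_p(G)=C_P(K)=Z$, and $V=\Irr(E)$ is an irreducible $G$-module on which $Z$ acts faithfully. Choose $v$ and $J$ by Theorem C. As $J\cap K=K_v$ and $O_p(J)=1$, a Sylow $p$-subgroup of $J$ acts faithfully on $K_v$. By induction there is $\alpha\in\Irr(K_v)$ with $n_J(\alpha)^2\ge|J|_p$.

Let $\chi$ be the character of $H$ induced from the character $ek\mapsto v(e)\alpha(k)$ of $EK_v$. By Clifford theory \cite[(6.11) and (6.17)]{Is}, $\chi$ is irreducible, and two such pairs $(v,\alpha)$ give the same character exactly when they are $K$-conjugate. So $|\chi^P|$ is the number of $K$-orbits in the $G$-orbit of $(v,\alpha)$. By \eqref{mono}, applied to $G_v$,
\[ |\chi^P|=n_G(v)\,n_{G_v}(\alpha)\ge n_G(v)\,n_J(\alpha)\ge|G:J|_p^{1/2}|J|_p^{1/2}=|P|^{1/2}. \]

\textbf{Case 2.} $E$ is nonabelian.

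By induction there is $\bar c\in\cl(H/E)$ with $|P:P_{\bar c}|\ge|P:Z|^{1/2}$. Choose $x\in K$ with $xE\in\bar c$. Theorem D gives an $E$-class $d\subseteq xE$ with $|Z:Z_d|\ge|Z|^{1/2}$. Let $c$ be the class of $H$ containing $d$. The $p'$-group $H/E$ permutes the $E$-classes in $c$ transitively, and this action commutes with that of the $p$-group $Z_c$. So $Z_c$ fixes one of these $E$-classes, and hence all of them. Thus $Z_c\le Z_d$. Since $P_{\bar c}$ contains both $P_c$ and $Z$, we obtain
\[ |P:P_c|\ge|P:P_{\bar c}|\,|Z:Z_c|\ge|P|^{1/2}.\qedhere \]
\end{proof}

\section{Imprimitive actions}

In this section $G$ is $p$-nilpotent with normal $p$-complement $K$.

\begin{definition}
Let $G$ act on a set $\Delta$, and let $J\le G$. A point $u\in\Delta$ is \emph{$J$-good} for $G$ if
\[ K_u\le J\le G_u\qquad\text{and}\qquad n_G(u)^2\ge|G:J|_p. \]
It is \emph{strictly $J$-good} if moreover the inequality is strict, so that it holds with a factor $p$ to spare. We call $J$ \emph{admissible} for $(G,\Delta)$ if $O_p(J)\le O_p(G)$ and $\Delta$ contains either a strictly $J$-good point or two $J$-good points in different $G$-orbits.
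\end{definition}

\begin{lemma}\label{pair}
Let $v,w\in\Delta$ lie in different $K$-orbits, and put $J=G_v\cap G_w$. Suppose that
\[ K_v=K_w,\qquad G_vK\cap G_wK=JK\qquad\text{and}\qquad O_p(J)\le O_p(G). \]
Then $J$ is admissible for $(G,\Delta)$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ and $\mathcal W$ be the sets of $K$-orbits in $v^G$ and $w^G$. The point $(v^K,w^K)$ of $\mathcal V\times\mathcal W$ has stabilizer $JK$, so $n_G(v)n_G(w)\ge|G:J|_p$. Suppose that neither $v$ nor $w$ is strictly $J$-good. Then both are $J$-good and equality holds, so $G$ is transitive on $\mathcal V\times\mathcal W$. No element maps $(v^K,w^K)$ to $(v^K,v^K)$, and hence $\mathcal V\ne\mathcal W$.
\end{proof}

\begin{proposition}\label{product}
Let $G$ act on a disjoint union of nonempty sets $\Delta_1,\dots,\Delta_m$, where $m\ge1$, in such a way that $G$ permutes the $\Delta_i$ and $K$ stabilizes each of them. Let $C_1,\dots,C_m$ be subgroups of $G$. Suppose that whenever $X\le G$ stabilizes $\Delta_i$, some subgroup of $X\cap C_i$ is admissible for $(X,\Delta_i)$. Then some subgroup of $C_1\cap\dots\cap C_m$ is admissible for $(G,\Delta_1\times\dots\times\Delta_m)$.
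\end{proposition}

\begin{proof}
We view a tuple as the set of its entries. We use induction on $m$, the case $m=1$ being the hypothesis. If $G$ is intransitive on the $\Delta_i$, put $M=G$. Otherwise $G$ permutes them as a transitive $p$-group, and we let $M$ be a normal subgroup of index $p$ containing the stabilizer of $\Delta_1$. Then $M$ has $p$ orbits on the $\Delta_i$, and $G/M$ permutes these regularly. In both cases let $\Delta'$ be the product of the $\Delta_i$ in one $M$-orbit, and $\Delta''$ the product of the others.

\textbf{Step 1.} The subgroup $J$.

By induction we choose $J'$ admissible for $(M,\Delta')$, and then $J\le J'$ admissible for $(J',\Delta'')$, such that $J$ lies in every $C_i$. Then $O_p(J)\le O_p(J')\le O_p(M)\le O_p(G)$.

From now on $u'\in\Delta'$ denotes any $J'$-good point for $M$, $u''\in\Delta''$ any $J$-good point for $J'$, and $u=(u',u'')$. Since $K_{u'}=J'\cap K$, we have $K_u\le J\le G_u$, and \eqref{mono} gives
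\begin{equation}\label{chain}
n_M(u)^2=n_M(u')^2\,n_{M_{u'}}(u'')^2\ge n_M(u')^2\,n_{J'}(u'')^2\ge|M:J'|_p|J':J|_p=|M:J|_p.
\end{equation}
If $M=G$, we are done: a strictly good $u'$ gives a strictly good $u$, and nonconjugate choices of $u'$ give nonconjugate points $u$. So let $|G:M|=p$.

\textbf{Step 2.} We may assume that $G=MG_u$ for all choices of $u$, and that $u'$ is strictly good.

If $G_u\le M$ for some choice, then $n_G(u)=p\,n_M(u)$, and $u$ is strictly $J$-good for $G$. So suppose that $G=MG_u$ for all choices. Then $G_u$ permutes transitively the $p$ parts of $u$ belonging to the $M$-orbits. Keeping $u''$ fixed, we see that all choices of $u'$ are $G$-conjugate to the same part of $u''$. They are therefore $M$-conjugate to each other, because $M$ is the stabilizer of $\Delta'$. As $J'$ is admissible, it follows that $u'$ can be chosen strictly good. Fix such a point $u'$.

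\textbf{Step 3.} Conclusion.

Now $u^G=u^M$, and $n_G(u)^2=n_M(u)^2\ge p|M:J|_p=|G:J|_p$ for every choice of $u''$. If $u''$ can be chosen strictly good, then $u$ is strictly good. Otherwise there are two choices $u_1''$, $u_2''$ in different $J'$-orbits. We are done if $(u',u_1'')$ and $(u',u_2'')$ lie in different $G$-orbits. If they do not, then $u_1''$ and $u_2''$ are $M_{u'}$-conjugate. By \eqref{mono}, the first inequality in \eqref{chain} is then strict for $u''=u_1''$, and $(u',u_1'')$ is strictly good.
\end{proof}

\section{Products of simple groups}

If a nonabelian simple group has order prime to $p$, then $p$ is odd by the Feit--Thompson theorem. The next lemma depends on the classification of finite simple groups.

\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple $p'$-group, regarded as a subgroup of $\Aut(S)$.
\begin{enumerate}[\rm (a)]
\item The Sylow $p$-subgroups of $\Aut(S)$ are cyclic.
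\item There is a subgroup $1<D\le S$, with abelian preimage in every perfect central extension of $S$, such that no automorphism of $S$ of order $p$ centralizes a subgroup $D_0\le D$ with $D/D_0$ cyclic.
\item Let $g\in\Aut(S)$ have order $p$, and let $a\in\Aut(S)$ be a $p'$-element commuting with $g$. Then $C_S(as)\not\le C_S(g)$ for some $s\in C_S(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\nmid|\Aut(S)|$, we take any nontrivial cyclic subgroup for $D$. Otherwise $S$ is of Lie type, say in characteristic $\ell$, and we use the description of $\Aut(S)$ in \cite[Sections 2.2 and 2.5]{GLS}. Let $\bG$ be the corresponding adjoint algebraic group, $\bT$ its standard maximal torus and $\Gamma$ its group of graph automorphisms. Let $\psi$ be the standard Frobenius map for $\GF(\ell)$, except that for $B_2$ and $F_4$ with $\ell=2$, and for $G_2$ with $\ell=3$, we let $\psi$ be the special isogeny whose square is this map. Then $\psi$ commutes with $\Gamma$, and $S=O^{\ell'}(C_{\bG}(\sigma))$, where $\sigma=\psi^f\tau$ with $f\ge1$ and $\tau\in\Gamma$. Moreover
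\[ \Aut(S)=ST\rtimes\Phi, \]
where $T=C_{\bT}(\sigma)$ is abelian and $\Phi$-invariant, and $\Phi$ is induced by $\psi$ and $C_\Gamma(\tau)$.

(a) Every prime dividing $|ST:S|$ or $|\Gamma|$ divides $|S|$. So $\Phi=\Phi_p\times\Phi_{p'}$, where $\Phi_p\le\langle\psi\rangle$ is cyclic of order $n$, the $p$-part of $f$, and $\Phi_{p'}$ is induced by $\psi^n$ and $C_\Gamma(\tau)$. The group $ST\Phi_{p'}$ is a normal $p$-complement of $\Aut(S)$, and (a) follows. Let $\varphi\in\Phi_p$ have order $p$.

(b) Let $R$ be the standard Sylow $\ell$-subgroup of $S$, which is $\Phi$-invariant, and put $D=Z(R)$. By the description of $Z(R)$ in terms of root subgroups \cite[Theorem 3.3.1]{GLS}, $D$ contains a copy of the additive group of a field $\GF(q_0^p)$ on which $\varphi$ acts as a field automorphism of order $p$. So $D/C_D(\varphi)$ has an elementary abelian subgroup of order $q_0^{p-1}$ and is not cyclic.

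Suppose that an automorphism $g$ of order $p$ centralizes $D_0$, where $D/D_0$ is cyclic. Then $g$ normalizes a Sylow $\ell$-subgroup of $C_S(D_0)$, and after conjugating $g$ by an element of $C_S(D_0)$ we may assume that it normalizes $R$. Now $D/C_D(g)$ is cyclic. This is impossible, as $\langle g\rangle$ and $\langle\varphi\rangle$ are conjugate in $N_{\Aut(S)}(R)$ by (a).

The prime $\ell$ does not divide the order of the Schur multiplier of $S$ unless $S=\Sz(8)$, since the other exceptional multipliers occur over fields of order $2$, $3$, $4$ or $9$ \cite[Table 6.1.3]{GLS}. So for $S\ne\Sz(8)$ the preimages of $D$ are abelian. For $S=\Sz(8)$, the group $D$ has order $8$ and $N_S(R)$ acts irreducibly on it. Commutators in a nonabelian preimage would give a nonzero invariant alternating form on $D$, whose radical would be an invariant subgroup of order $2$.

(c) By (a) we may assume that $\langle g\rangle=\langle\varphi\rangle$. The set $aS\cap T\Phi_{p'}$ is a $\varphi$-invariant coset of a $p'$-group, so it contains an element $as$ commuting with $\varphi$. Then $s\in C_S(\varphi)$. It suffices to find $t\in S\cap\bT$ which is fixed by $\Gamma$ and $\psi^n$ but not by $\psi^{n/p}$, for such an element commutes with $T\Phi_{p'}$ but not with $\varphi$.

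If $\psi$ is the Frobenius map, let $\alpha$ be the highest root, let $\lambda$ generate $\GF(\ell^n)^\times$, and take $t=\alpha^\vee(\lambda)$. This element is fixed by $\Gamma$ and $\psi^n$, hence by $\sigma$, already in the simply connected group. Thus it lies in $S$. As $\lambda$ has odd degree $p$ over $\GF(\ell^{n/p})$, we have $\alpha(t)=\lambda^2\notin\GF(\ell^{n/p})$, and so $\psi^{n/p}$ moves $t$. If $\psi$ is the special isogeny, then $\Gamma=1$ and $T\le S$. In this case $|C_{\bT}(\psi^k)|=(\ell^k-1)^{(\dim\bT)/2}$ for odd $k$, and we compare $k=n$ with $k=n/p$.
\end{proof}

Part (b) enters the proof of Theorem C through the following lemma.

\begin{lemma}\label{layer}
Let $K$ be a normal $p'$-subgroup of a group $G$, let $E=E(K)$, and let $V\ne0$ be an $E$-module. Then there is $A_0\le E$ with $C_V(A_0)\ne0$ such that every $p$-element of $C_G(A_0)$ centralizes $E$.
\end{lemma}

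\begin{proof}
We may assume that $E>1$, so that $p$ is odd. Write $\bar E=E/Z(E)=S_1\times\dots\times S_k$ with $S_i$ simple. Choose $D_i\le S_i$ as in Lemma \ref{simple}(b), with $D_i\cong D_j$ whenever $S_i\cong S_j$. The preimages of the $D_i$ in the respective components generate an abelian group $D$. Let $A_0$ be the kernel of $D$ on an irreducible $D$-submodule of $V$. Then $C_V(A_0)\ne0$ and $D/A_0$ is cyclic. Hence $(D_1\times\dots\times D_k)/\bar A_0$ is cyclic.

Let $g\in C_G(A_0)$ be a $p$-element, and suppose that $S_i^g=S_j\ne S_i$. As $D_i\times D_j$ is not cyclic, it contains a nontrivial element of $\bar A_0$. The support of this element is a nonempty $g$-invariant subset of $\{i,j\}$. But $i$ and $j$ lie in a $\langle g\rangle$-orbit of length at least $3$, a contradiction. So $g$ normalizes each $S_i$. It centralizes $\bar A_0\cap D_i$, and hence $S_i$ by the choice of $D_i$. Thus $g$ centralizes $\bar E$, and therefore also the perfect group $E$.
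\end{proof}

\begin{proof}[Proof of Theorem D]
We may assume that $E>1$. Write $E=E_1\times\dots\times E_m$, where each $E_i$ is the product of an $\langle x\rangle$-orbit of simple factors, and let $\Delta_i$ be the set of $E_i$-classes in $xE_i$. We regard the $\Delta_i$ as disjoint. They are permuted by $Z$, and the $E$-classes in $xE$ form a $Z$-set isomorphic to $\Delta_1\times\dots\times\Delta_m$. We shall show that if $X\le Z$ normalizes $E_i$, then $C_X(E_i)$ is admissible for $(X,\Delta_i)$. Proposition \ref{product}, with $G=Z$ and $C_i=C_Z(E_i)$, then shows that the trivial subgroup is admissible, which proves the theorem.

By Lemma \ref{known}(c) we have $C_{E_i}(x)>1$, so $xE_i$ is not a single $E_i$-class. By Lemma \ref{pair}, with $K=1$ and any $w\ne v$, it therefore suffices to find $v\in\Delta_i$ with $X_v=C_X(E_i)$.

Write $E_i=S\times S^x\times\dots\times S^{x^{k-1}}$ with $S$ simple. The $p$-group $X$ commutes with the $k$-cycle induced by $x$, and $p\nmid k$. So $X$ normalizes each factor, and $C_X(S)=C_X(E_i)$. By Lemma \ref{simple}(a), $X/C_X(E_i)$ is cyclic. We may assume that it is nontrivial, and we take $g\in X$ inducing an automorphism of order $p$ on $E_i$. It remains to find a class in $\Delta_i$ moved by $g$.

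Put $C=C_{E_i}(g)$. Lemma \ref{simple}(c), applied to the automorphism of $S$ induced by $x^k$, gives $s\in S\cap C$ and $t\in S\setminus C$ such that $x^ks$ centralizes $t$. Let $y=xs$. Then $y^k$ acts on $S$ as $x^ks$ does, so $e=t\,t^y\cdots t^{y^{k-1}}$ commutes with $y$, and $e\notin C$. Consider the sets $(xC)^h$, one for each coset $Ch$ in $E_i$. There are $|E_i:C|$ of them, each of size $|C|$, and those for $h=1$ and $h=e$ both contain $y$. Hence they do not cover $xE_i$. An $E_i$-class outside their union contains no fixed point of $g$. Since its size is prime to $p$, it is not $g$-invariant.
\end{proof}

\section{Semilinear actions}

We now supply the hypothesis of Proposition \ref{product} for modules. No faithfulness or irreducibility is assumed.

\begin{proposition}\label{semilinear}
Let $\F$ be a finite field such that $p$ divides $|\F|-1$. Let a $p$-nilpotent group $G$ act semilinearly on an $\F$-space $V\ne0$, and suppose that its normal $p$-complement $K$ acts linearly. Then some subgroup of $G$ that acts linearly is admissible for $(G,V^\#)$.
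\end{proposition}

\begin{proof}
We use induction on $|K|+|V|$.

\textbf{Step 1.} We may assume that $K$ acts faithfully.

Suppose that $C=C_K(V)>1$, and let $J/C$ be given by induction for $G/C$. The conditions on good points are the same for $J$ as for $J/C$. Also $O_p(J)$ centralizes $C$, and it centralizes $K/C$ because $O_p(J/C)\le O_p(G/C)$. By Lemma \ref{coprime}(a) and \eqref{core}, $O_p(J)\le O_p(G)$.

\textbf{Step 2.} Let $0<W<V$ be a subspace such that $W^g=W$ or $W^g\cap W=0$ for each $g\in G$, and let $N$ be its stabilizer. If $O_p(N)\le O_p(G)$, we are done.

Let $J$ be given by induction for $(N,W^\#)$. For $u\in W^\#$ we have $G_u=N_u$, so that $n_G(u)=|G:N|_p\,n_N(u)$, while $|G:J|_p=|G:N|_p|N:J|_p$. So good and strictly good points for $N$ remain so for $G$. Vectors of $W^\#$ that are $G$-conjugate are $N$-conjugate. Hence $J$ is admissible for $(G,V^\#)$.

\textbf{Step 3.} Put $F=F(K)$. We may assume that $F$ acts fixed point freely on $V^\#$, that every $p$-element of $C_G(F)$ lies in $O_p(G)$, and that $V$ is an irreducible $\F F$-module.

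Put $E=E(K)$ and $L=F^*(K)$, and choose $A_0\le E$ by Lemma \ref{layer}. Let $A$ be maximal subject to $A_0\le A\le L$ and $C_V(A)\ne0$, and put $W=C_V(A)$. Then $L_u=A$ for every $u\in W^\#$. Hence any $g\in G$ with $W^g\cap W\ne0$ normalizes $A$, and the stabilizer of $W$ is $N=N_G(A)$.

The group $O_p(N)$ centralizes $N\cap K$, which contains $AC_L(A)$. In particular it centralizes $A_0$, and hence $E$. Now $EAC_L(A)$ contains its centralizer in $L$, and it is subnormal in $L$ because $L/E$ is nilpotent. By two applications of Lemma \ref{coprime}(b), $O_p(N)$ centralizes $L$ and then $K$. Thus $O_p(N)\le O_p(G)$, and by Step 2 we may assume that $W=V$, that is, $A=1$.

So $L$ acts fixed point freely on $V^\#$. Moreover $A_0=1$, so every $p$-element of $G$ centralizes $E$. A $p$-element centralizing $F$ therefore centralizes $L$ and lies in $O_p(G)$. Finally, $G$ permutes the irreducible $\F F$-submodules of $V$. The stabilizer $N_1$ of one of them contains $F$, so that $O_p(N_1)\le O_p(G)$. By Step 2 we may assume that this submodule is $V$.

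\textbf{Step 4.} Multiplication by a scalar.

The ring $\E=\End_{\F F}(V)$ is a finite field. It contains $\F$ and $Z(F)$, and $G$ acts on it by field automorphisms. Let $\E_0\supseteq\F$ be the fixed field of $K$, and let $\langle t\rangle>1$ be the Sylow $p$-subgroup of $\E_0^\times$. We note two facts.

First, $\langle t\rangle$ acts semiregularly on the $K$-orbits in $V^\#$. Indeed, if $zk$ fixes a nonzero vector, where $z\in\langle t\rangle$ and $k\in K$, then so does its $p$-part $z$, and thus $z=1$.

Second, a $p$-element $g\in G$ that fixes $t$ acts trivially on $\E$. Indeed, let $q$ be the order of the fixed field of $g$ in $\E_0$, and write $|\E_0|=q^d$, where $d$ is a power of $p$. As this fixed field contains $t$, we have $q\equiv1\pmod p$, and $p$ does not divide $(q^d-1)/(q-1)$. The latter number is congruent to $d$ modulo $p$, so $d=1$. Since the degree of $\E$ over $\E_0$ is prime to $p$, the assertion follows.

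Now let $v\in V^\#$ be arbitrary, and put $w=tv$ and $J=G_v\cap G_w$. Then $K_v=K_w$ and $v^K\ne w^K$. If $g\in G_v$ fixes $w^K$, then $t^gv\in(tv)^K$, and so $t^g=t$ by the first fact. Hence $G_vK\cap G_wK=JK$, and $J$ fixes $t$. By the second fact the $p$-elements of $J$ are $\E$-linear, and in particular $J$ is $\F$-linear. By Lemma \ref{pair} and Step 3, we are done if the $p$-elements of $J$ centralize $F$.

They do centralize $Z(F)$. By Lemma \ref{known}(b), either $F=Z(F)$, or $p$ is odd and $F=QZ(F)$ with $Q=O_2(F)$ generalized quaternion. The group $\Aut(Q)$ is a $2$-group if $|Q|>8$, and it is isomorphic to $\Sym(4)$ if $|Q|=8$. So only the following case remains.

\textbf{Step 5.} The case that $p=3$, $|Q|=8$, and some $3$-element of $G$ acts nontrivially on $Q$.

Here $V$ is a faithful absolutely irreducible $\E Q$-module. So $\dim_{\E}V=2$, and $|\E|$ is odd and congruent to $1$ modulo $3$. An $\E$-linear element centralizing $Q$ is a scalar. Hence the $\E$-linear elements of $G$ act on the $|\E|+1$ lines of $V$ through $\Aut(Q)$. There are four subgroups of order $3$ in $\Aut(Q)$, and a nonscalar linear map fixes at most two lines. If $|\E|>7$, we may therefore choose $v$ in Step 4 so that every $\E$-linear $3$-element fixing $v$ centralizes $Q$, and we are done.

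So let $|\E|=7$. Then $G$ acts linearly. As $\Sym(4)$ is not $3$-nilpotent, $G$ induces $\Alt(4)$ on $Q$. Thus $K\le Q\E^\times$, and so $K=Q$. Choose a basis $v,w$ of $V$ in which a Sylow $3$-subgroup $P$ of $G$ acts diagonally. Then $K_v=K_w=1$, and $J=G_v\cap G_w=C_G(V)$ is a normal $3$-subgroup of $G$. The group $D$ of diagonal matrices of order dividing $3$ is generated by the image of $P$ and the scalar $t$, so it normalizes $K$. Since $|D|=9$ and $t$ fixes no $K$-orbit in $V^\#$, the stabilizers of $v^K$ and $w^K$ in $D$ are $D_v$ and $D_w$. These have order $3$ and intersect trivially. Hence $v^K\ne w^K$ and $G_vK\cap G_wK=C_P(V)K=JK$, and Lemma \ref{pair} applies.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem C]
Put $Z=O_p(G)$. If $Z=1$, take $v=0$ and $J=G$. So let $Z>1$, and let $B$ be maximal among the abelian normal subgroups of $G$ contained in $Z$. Then $C_Z(B)=B$. Otherwise $G$, which acts on $Z$ as a $p$-group, would centralize a subgroup of order $p$ of $C_Z(B)/B$, and its preimage would contradict the choice of $B$. In particular $B>1$, and so $C_V(B)=0$.

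By Clifford's theorem, $V=V_1\oplus\dots\oplus V_m$, where the $V_i$ are the homogeneous components for $B$. They are permuted by $G$, and each is stabilized by $K$ because $K$ centralizes $B$. The image of $B$ in $\End(V_i)$ generates a field $\F_i$, and $p$ divides $|\F_i|-1$. The stabilizer of $V_i$ acts $\F_i$-semilinearly on $V_i$. Its subgroup $C_i$ of $\F_i$-linear elements contains $K$.

By Proposition \ref{semilinear}, the hypothesis of Proposition \ref{product} holds with $\Delta_i=V_i^\#$. We obtain a subgroup $J\le C_1\cap\dots\cap C_m$ with $O_p(J)\le Z$, and a $J$-good vector $v=v_1+\dots+v_m$ with all $v_i\ne0$. As $B$ acts faithfully on $V$, the group $J$ centralizes $B$, and so $O_p(J)\le C_Z(B)=B$. An element of $B$ that fixes $v$ acts on each $V_i$ as a scalar fixing $v_i$, and is therefore trivial. Hence $O_p(J)=1$.
\end{proof}

\begin{proof}[Proof of Theorem A and Corollary B]
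Theorems C and D have been proved, so Lemma \ref{reduction} applies.
\end{proof}

\section{Outlook}

First, the classification of finite simple groups enters only through Lemmas \ref{known}(c) and \ref{simple}. If $H$ is solvable, then Section 5 is not needed, and the remaining sections give an elementary proof of \cite[Theorem A]{K1}. We do not know whether the classification can be avoided in general.

Second, our argument gives no bound for $|G_v|_p$ itself, so it does not reprove Keller's theorem on linear groups \cite[Theorem C]{K2}. It shows that this theorem is not needed for the result on conjugacy classes.

Finally, Keller asks whether Theorem A holds for arbitrary coprime groups of automorphisms \cite[Section 13]{K2}. Our proof does not address this question, since Proposition \ref{product} relies on normal subgroups of index $p$, and Proposition \ref{semilinear} on scalars of $p$-power order.

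\end{document}
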